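# Optimal rates for Huber regression and minimax regression under a (1+ε)-th moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Wu bounded the error of Huber regression over a bounded class with sup-norm entropy $\eta^{-q}$, assuming only $\mathbb E|Y|^p<\infty$ for some $p=1+\epsilon>1$. We improve their exponent for every $p$ and $q$. We also determine the minimax rate under their assumptions up to constants, including logarithmic factors and the dependence on the confidence level. Huber regression attains this rate when $q<\max\{2,p/(p-1)\}$. The results extend to a scale of conditions joining unconditional and conditional moments, and one estimator is minimax on the whole scale without knowing the moment parameters. Finally, we find the exact worst-case exponent of Huber regression, even when its scale parameter is chosen by an oracle.

## 1. Setting and previous results

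Let $(X_i,Y_i)_{i\le n}$ be i.i.d. with law $P$ and empirical measure $P_n$. Let $f^\star(X)=\mathbb E[Y\mid X]$, and let $\|\cdot\|$ be the $L^2(P_X)$ norm. For a class $\mathcal H$, put $\mathcal A=\inf_{f\in\mathcal H}\|f-f^\star\|^2$. We assume:

- **(B)** $|f^\star|\le1$, and $|f|\le 1$ for all $f\in\mathcal H$.
- **(E)** For $0<\eta\le1$, $\mathcal H$ contains a sup-norm $\eta$-net of size at most $\exp(A\eta^{-q})$, where $q>0$.
- **(M)** $\big\|\mathbb E[|Y|^p\mid X]^{1/p}\big\|_{L^r(P_X)}\le v$, where $1<p<\infty$ and $p\le r\le\infty$.

For $r=p$, condition (M) says $\mathbb E|Y|^p\le v^p$. After rescaling, this is the setting of Feng and Wu [1]. For $r=\infty$ it is the usual conditional moment bound. Write $p'=p/(p-1)$.

The Huber loss is $\ell_\sigma(y)=y^2$ for $|y|\le\sigma$, and $2\sigma|y|-\sigma^2$ otherwise. We denote by $\hat f_\sigma$ any minimizer of $P_n\ell_\sigma(Y-f(X))$ over $\mathcal H$. All rates refer to squared error.

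**Previous results.**

- For $r=p$, the main theorem of [1], optimized in $\sigma$, gives error $O(\mathcal A+t\,n^{-e_{\rm FW}})$ with probability $1-e^{-t}$, where
$$e_{\rm FW}=\frac1{p'(1+q)}\quad(p\le2),\qquad e_{\rm FW}=\frac1{qp'+1+2/p}\quad(p>2).$$
- For least squares with $q<2$, the rate $n^{-2/(q+2)}+n^{-1/p'}$ is due to Han and Wellner [2] for independent noise, and to Kuchibhotla and Patra [3] for bounded conditional variance. Ding, Li and Xue [4] extend this analysis to infinite variance and to non-Donsker classes, where the rate $n^{-1/q}$ of Birgé and Massart [5] appears. Least squares has only polynomial deviation bounds under heavy tails.
- For Huber regression on ReLU networks with $r=\infty$ and $p\ge2$, Fan, Gu and Zhou [6] obtain $n^{-2/(q+p'+1)}$ up to logarithms, where $1/q$ is the dimension-adjusted smoothness. They show this is sharp for that estimator. Ding, Li and Xue [4] extend the deviation bounds to $p<2$.
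- Li and Neykov [7] determine minimax rates over star-shaped classes under bounded conditional variance. They note that an unconditional variance bound does not suffice for their argument.
- Baraud and Maillard [8] adapt to an unknown $p\in[1,2]$ under averaged moments. Their results concern fixed design, absolute loss and VC-type conditions.

## 2. Results

Define
$$\nu=\max\{2,p'\},\qquad \alpha=\frac1{1+\nu/r},\qquad \beta=2-\nu+\frac{2\nu}r,\qquad \gamma=(p-1)\min\{2,r/p\}.$$
Note that $\alpha(\nu+\beta)=2$. For $3\le t\le n$, set
$$R=\Big(\frac tn\Big)^{\min\{\alpha,\,2/\nu\}}+n^{-2/(q+\nu)}+\mathbf 1\{q=\beta\}\Big(\frac{\log n}n\Big)^{\alpha}.$$
For fixed $t$, the exponent of $R$ is $e_*=\min\{\alpha,2/(q+\nu)\}$. The constants $c,C$, and those in $\lesssim$, depend only on $p,r,q,A,v$.

**Theorem 1 (Huber regression).** Assume (B), (E) and (M), and let $\sigma\ge2$.

(a) With probability at least $1-e^{-t}$,
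$$\|\hat f_\sigma-f^\star\|^2\lesssim\mathcal A+R+\sigma^{-\gamma}+\frac{\sigma t}n+\Omega,$$
where
$$\Omega=\begin{cases}\min\big\{n^{-1/p'},\ \sigma^{1-p+p/q}\,n^{-1/q}(\log n)^{\mathbf 1\{q=1\}}\big\},&1\le q<p',\\ n^{-1/q}(\log n)^{\mathbf 1\{q=\nu\}},&q\ge\nu,\\ 0,&\text{otherwise.}\end{cases}$$

(b) If $q>\nu$ and the minimization is restricted to a smallest $n^{-1/(q+\nu)}$-net of $\mathcal H$, the bound holds without $\Omega$.

**Corollary (the setting of [1]).** Let $r=p$ and $\sigma=2(n/t)^{1/p}$. If $q<\nu$, then $\|\hat f_\sigma-f^\star\|^2\lesssim\mathcal A+R$ with probability at least $1-e^{-t}$. For $q>\nu$, the same holds for the net version. Here
$$R=\begin{cases}(t/n)^{1/p'}+n^{-2/(q+p')}+\mathbf 1\{q=p'\}(\log n/n)^{1/p'},&p\le2,\\ (t/n)^{p/(p+2)}+n^{-2/(q+2)}+\mathbf 1\{q=4/p\}(\log n/n)^{p/(p+2)},&p\ge2.\end{cases}$$

Indeed, $\gamma=p-1$ and $\alpha\le1/p'$, so the remaining terms are $O((t/n)^{1/p'})=O(R)$.

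Without any net, Theorem 1 gives the exponent $\min\{e_*,1/q\}$. This is strictly larger than $e_{\rm FW}$ for all $p$ and $q$. For $(p,q)=(2,1)$ the rate improves from $n^{-1/4}$ to $n^{-1/2}$. For $(p,q)=(3/2,2)$ it improves from $n^{-1/9}$ to $n^{-1/3}$.

**Theorem 2 (the minimax rate is $R$).**

(a) There is an estimator $\tilde f$, depending only on the data and on $(\mathcal H,A,q,t)$, with the following property. For every $(p,r,v)$ for which (B), (E) and (M) hold,
$$\|\tilde f-f^\star\|^2\lesssim\mathcal A+R$$
with probability at least $1-e^{-t}$.

(b) For each $q$ there are a compact $\mathcal X\subset\mathbb R$ and a compact convex $\mathcal H\subset C(\mathcal X)$, bounded by $1$ and satisfying (E) for some $A$, with the following property. Fix $p$ and $r$, let $n$ be large, and let $3\le t\le n$. For every estimator $\hat f$, some law with $f^\star\in\mathcal H$ satisfies (M) with $v=1$ and
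$$\Pr\{\|\hat f-f^\star\|^2\ge cR\}>e^{-t}.$$

For the last theorem, put
$$\bar q=\max\{1,q\},\qquad\zeta=p+\bar q(\gamma-p+1),\qquad e_{\rm H}=\min\{e_*,\ \gamma/\zeta,\ 1/q\}.$$

**Theorem 3 (the exact exponent of Huber regression).**

(a) Under (B), (E) and (M), the choice $\sigma=2n^{1/\zeta}$ gives $\|\hat f_\sigma-f^\star\|^2\lesssim\mathcal A+t\,n^{-e_{\rm H}}\log n$ with probability at least $1-e^{-t}$.

(b) For each $q$ there are a compact $\mathcal X\subset\mathbb R$ and a compact $\mathcal H\subset C(\mathcal X)$, bounded by $1$ and satisfying (E) for some $A$, with the following property. For all $p,r$ and large $n$, some law with $f^\star\in\mathcal H$ satisfies (M) with $v=1$ and, with probability at least $3/4$,
$$\inf_{0<\sigma\le\infty}\|\hat f_\sigma-f^\star\|^2\ge c\,n^{-\min\{\gamma/\zeta,\,1/q\}}(\log n)^{-1/q}.$$

Together with Theorem 2(b), this shows that $e_{\rm H}$ is the best worst-case exponent of $\hat f_\sigma$, however $\sigma$ is selected. At the two ends of the scale:

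- For $r=p$, we have $e_{\rm H}=e_*$ exactly when $q\le\nu$.
- For $r=\infty$, we have $e_{\rm H}=\min\{\frac2{q+\nu},\frac2{\bar q+p'},\frac1q\}$. This equals $e_*$ exactly when $\min\{1,\frac1{p-1}\}\le q\le\nu$.

**What is new.** The minimax exponent $2/(q+2)$ for $r=\infty$ and $p\ge2$ is known, and the exponents $1/p'$ and $1/q$ occur in the least squares results above. To my knowledge, the following are new:

- the minimax rate under the assumptions of [1] and for general $r$, including the transition at $q=\beta$ and its logarithm;
- its attainment by Huber regression, with optimal dependence on $t$;
- adaptation to $(p,r,v)$ with no loss in rate;
- the exponent $e_{\rm H}$.

Optimality here is in the worst case over designs and over classes satisfying (E). No claim is made that $\tilde f$ can be computed efficiently.

## 3. Tools

Put $Z=|Y|+1$ and $\bar p=\min\{p,2\}$, so that $1/\bar p+1/\nu=1$. Write $\|\cdot\|_s$ for the $L^s(P)$ norm. For $j\ge0$, let
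$$h_j=2^{-j}t^{-1/q},\qquad m_j=h_j^{-q}=2^{jq}t,\qquad x_j=m_j/n.$$
Let $J_*$ be the least $j\ge 0$ with $h_j\le n^{-1/(q+\nu)}$. Then $x_{J_*}\le\max\{t/n,\,2^qn^{-\nu/(q+\nu)}\}$, and therefore
$$h_{J_*}^2+x_{J_*}+h_{J_*}x_{J_*}^{1/\nu}\lesssim R.\tag{1}$$

Let $\mathcal G=\mathcal H-\mathcal H$. By (E), there are maps $\pi_j:\mathcal G\to\mathcal G$, each with at most $e^{Cm_j}$ values, such that $|g-\pi_jg|\le h_j$. Define
$$g_j=\pi_jg\cdot\mathbf 1\{|\pi_jg|>2h_j\}.$$
Pointwise,
$$|g_j|\le2|g|,\qquad|g-g_j|\le3h_j,\qquad g_j=0\ \text{ where }|g|\le h_j.\tag{2}$$

**Lemma 1.** Let $U$ be a function of $(X,Y)$.

(a) If $|U|\le B$ and $x>0$, then with probability at least $1-2e^{-nx}$,
$$|(P_n-P)U|\le\sqrt{2xPU^2}+Bx\le3\big(x^{1/\nu}\|U\|_{\bar p}+Bx\big).$$
If also $U\ge0$, the middle expression is at most $PU/2+2Bx$.

(b) For $1\le k\le n$, let $M_k(U)$ be a median of the means of $U$ over $k$ disjoint blocks of length $l=\lfloor n/k\rfloor$. With probability at least $1-e^{-k/8}$,
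$$|M_k(U)-PU|\le17(k/n)^{1/\nu}\|U\|_{\bar p}.$$

*Proof.* (a) The first inequality is Bernstein's. The second follows from
$$\sqrt{xPU^2}\le(Bx)^{1-\bar p/2}\big(x^{1/\nu}\|U\|_{\bar p}\big)^{\bar p/2}.$$
For the last claim, use $PU^2\le B\,PU$.

(b) This is the standard median-of-means bound; see [9]. Split $U$ according to whether $|U|\le\tau=l^{1/\bar p}\|U\|_{\bar p}$. The expected absolute error of a block mean is at most
$$\big(\tau^{2-\bar p}\|U\|_{\bar p}^{\bar p}/l\big)^{1/2}+2\tau^{1-\bar p}\|U\|_{\bar p}^{\bar p}=3l^{-1/\nu}\|U\|_{\bar p}.$$
Each block exceeds four times this error with probability at most $1/4$. Apply Hoeffding's inequality to the number of such blocks, and use $l\ge n/(2k)$. ∎

**Union bounds.** At level $j$ we apply Lemma 1, with $x=Kx_j$ or $k=\lceil8Km_j\rceil$, to deterministic families of at most $e^{C(A,q)m_j}$ functions. Each proof uses at most three families per level. Since $m_j=2^{jq}t$, we can fix $K=K(A,q)$ so that the total failure probability is at most $e^{-t}$. Lemma 2 and Sections 4 and 5 work on the complementary event.

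**Lemma 2.** Let $\mathcal E$ be a fixed measurable set of pairs $(x,y)$. For all $g\in\mathcal G$,
$$P(g^2\mathbf 1_{\mathcal E})\le8P_n(g^2\mathbf 1_{\mathcal E})+CR.$$

*Proof.* For $w=\pi_{J_*}g$, Lemma 1(a) gives $P(w^2\mathbf 1_{\mathcal E})\le2P_n(w^2\mathbf 1_{\mathcal E})+Cx_{J_*}$. Now use $g^2\le2w^2+2h_{J_*}^2$, $w^2\le2g^2+2h_{J_*}^2$, and (1). ∎

The next lemma is deterministic. It uses the moment bound once for all scales together, which is what gives the sharp logarithm. Put $\theta=2/\bar p-2/r\in[0,2)$. Then
$$\beta=\nu(1-\theta),\qquad\alpha=\frac2{\nu(2-\theta)}.$$

**Lemma 3.** Let $g\in\mathcal G$, and let $w_0,\dots,w_{J_*}$ be functions of $X$. Suppose $|w_0|\le2|g|$, and that for $j\ge1$ we have $|w_j|\le9h_j\mathbf 1_{B_j}$ with $B_j\subset\{|g|>h_j\}$. Suppose also that either $\theta>0$ or every point lies in at most three of the $B_j$. Then, for every $\varepsilon>0$,
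$$\sum_{j=0}^{J_*}x_j^{1/\nu}\|Zw_j\|_{\bar p}\le\varepsilon\|g\|^2+C_\varepsilon R.$$

*Proof.* Let $S=\mathbb E[Z^p\mid X]^{1/p}$, so $\|S\|_r\le v+1$. For any function $w$ of $X$, the conditional Jensen inequality and Hölder's inequality give
$$\|Zw\|_{\bar p}\le\|Sw\|_{\bar p}\le(v+1)\|w\|_{2/\theta}.$$
We read $2/0=\infty$ and $|g|^0=1$. Since $|g|\le2$, it follows that
$$\|Z|g|^\theta\|_{\bar p}\lesssim\|g\|^\theta,\qquad\|Zg\|_{\bar p}\lesssim\|g\|^{\min\{\theta,1\}}.$$
By Young's inequality, the term $j=0$ is at most $\frac\varepsilon2\|g\|^2+C_\varepsilon(t/n)^{\min\{\alpha,2/\nu\}}$.

Either hypothesis implies $\sum_{j\ge1}h_j^{\theta\bar p}\mathbf 1_{B_j}\lesssim|g|^{\theta\bar p}$. Put
$$I=\sum_{j=1}^{J_*}x_jh_j^\beta=\frac1n\sum_{j=1}^{J_*}h_j^{\beta-q}.$$
Hölder's inequality over $j$, followed by Young's inequality, gives
$$\sum_{j=1}^{J_*}x_j^{1/\nu}\|Zw_j\|_{\bar p}\le9I^{1/\nu}\Big(P\Big[Z^{\bar p}\sum_{j\ge1}h_j^{\theta\bar p}\mathbf 1_{B_j}\Big]\Big)^{1/\bar p}\le CI^{1/\nu}\|g\|^\theta\le\frac\varepsilon2\|g\|^2+C_\varepsilon I^\alpha.$$
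For $1\le j\le J_*$ we have $\frac12n^{-1/(q+\nu)}<h_j\le1$. Hence $I$ is $O(1/n)$ if $q<\beta$, $O(\log n/n)$ if $q=\beta$, and $O(n^{-(\nu+\beta)/(q+\nu)})$ if $q>\beta$. Since $\alpha(\nu+\beta)=2$, in each case $I^\alpha\lesssim R$. ∎

## 4. Proof of Theorem 1

**Step 1: reduction to a linear process.** Fix $f_0\in\mathcal H$ with $\|f_0-f^\star\|^2\lesssim\mathcal A+R$. Let $\psi_\tau$ denote clipping to $[-\tau,\tau]$, so $\ell_\sigma'=2\psi_\sigma$. Define
$$W=\psi_\sigma(Y-f_0(X)),\qquad\mathcal E=\{|Y|\le\sigma/2\},\qquad b=\mathbb E[|Y|\mathbf 1_{\mathcal E^c}\mid X].$$
Then $|W|\le\min\{\sigma,Z\}$.

Let $g=\hat f_\sigma-f_0$. On $\mathcal E$, both residuals lie in $[-\sigma,\sigma]$, where the loss is quadratic. Off $\mathcal E$ we use convexity. This gives
$$\ell_\sigma(Y-\hat f_\sigma)-\ell_\sigma(Y-f_0)\ge-2Wg+g^2\mathbf 1_{\mathcal E},$$
and hence $P_n(g^2\mathbf 1_{\mathcal E})\le2P_n(Wg)$.

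Since $|W-(Y-f_0)|\le|Y|\mathbf 1_{\mathcal E^c}$, we have $P(Wg)\le\|f_0-f^\star\|\|g\|+P(b|g|)$. Also $P(g^2\mathbf 1_{\mathcal E^c})\le2P(b|g|)$, because $|g|\le2$ and $|Y|>1$ off $\mathcal E$. Lemma 2 now yields
$$\|g\|^2\le16(P_n-P)(Wg)+16\|f_0-f^\star\|\|g\|+18P(b|g|)+CR.$$

Let $\lambda=\min\{2,r/p\}\in[1,2]$. Since $|g|\le2$,
$$b|g|\le\varepsilon g^2+C_\varepsilon\min\{b,b^2\}\le\varepsilon g^2+C_\varepsilon b^\lambda.$$
Moreover $b\le(\sigma/2)^{1-p}\,\mathbb E[|Y|^p\mid X]$ and $p\lambda\le r$, so $Pb^\lambda\lesssim\sigma^{-\gamma}$. Absorbing the small multiples of $\|g\|^2$ gives
$$\|g\|^2\le32(P_n-P)(Wg)+C(\mathcal A+R+\sigma^{-\gamma}).\tag{3}$$

**Step 2: chaining.** We truncate at a different height on each scale, as in Ossiander's bracketing argument [10]. The bounds below hold for all $g\in\mathcal G$.

Let $J$ be the least $j\ge0$ with $x_j\ge1$. Then $J_*\le J\lesssim\log n$, $h_J\le n^{-1/q}$ and $x_J\le2^q$. Set $d_0=g_0$ and $d_j=g_j-g_{j-1}$ for $j\ge1$. By (2),
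$$|d_0|\le2|g|,\qquad|d_j|\le9h_j\mathbf 1\{|g|>h_j\}\quad(j\ge1).$$
As $g$ varies, $d_j$ ranges over at most $e^{Cm_j}$ functions.

Let $W_0=W$. For $j\ge1$, let $\tau_j=\min\{\sigma,x_j^{-1/p}\}$ and $W_j=\psi_{\tau_j}(W)$. Then
$$\Big|Wg-\sum_{j=0}^JW_jd_j\Big|\le V:=3h_J|W|+9\sum_{j=1}^Jh_j|W-W_j|.$$
The function $V$ does not depend on $g$, and $0\le V\le12\sigma$. If $\tau_j=\sigma$, then $W_j=W$. Otherwise $\tau_j^{-p}=x_j$, and
$$P|W-W_j|\le\tau_j^{1-p}PZ^p\lesssim\tau_jx_j.$$
Apply Lemma 1(a) to $V$ at level $0$, and to the functions $W_jd_j$ at level $j$. We obtain
$$(P_n-P)(Wg)\lesssim\underbrace{\sum_{j=0}^Jx_j^{1/\nu}\|Zd_j\|_{\bar p}}_{\Sigma_1}+\underbrace{\sum_{j=1}^Jh_j\tau_jx_j}_{\Sigma_2}+h_J+\frac{\sigma t}n.\tag{4}$$

**Step 3: the sums.** First, $h_J\le n^{-1/q}\le R+\Omega$, because $1/q>2/(q+\nu)$ when $q<\nu$.

Lemma 3, with all $B_j$ empty, always bounds the term $j=0$ of $\Sigma_1$. For $j\ge1$, the $j$-th term is at most a constant times
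$$h_jx_j^{1/\nu}=n^{-1/\nu}h_j^{1-q/\nu},$$
which is geometric in $j$. There are three cases.

- If $q<\nu$ and $\theta>0$, Lemma 3 bounds the terms $j\le J_*$. The rest sum to $O(h_{J_*}x_{J_*}^{1/\nu})=O(R)$, by (1).
- If $q<\nu$ and $\theta=0$, then $\alpha=1/\nu$. The terms $j\ge1$ sum to $O(n^{-1/\nu})=O(R)$.
- If $q\ge\nu$, the terms $j\ge1$ sum to $O(\Omega)$.

Thus $\Sigma_1\le\varepsilon\|g\|^2+C_\varepsilon(R+\Omega)$.

Next,
$$\Sigma_2=n^{-1/q}\sum_{j=1}^J\min\big\{\sigma x_j^{1-1/q},\ x_j^{1/p'-1/q}\big\},$$
where the $x_j$ form a geometric sequence in $[1/n,2^q]$.

- If $q<1$, the first entry of the minimum gives $\Sigma_2\lesssim\sigma/n$.
- If $1\le q<p'$, the second entry gives $\Sigma_2\lesssim n^{-1/p'}$. Splitting the sum at $x_j=\sigma^{-p}$ also gives $\Sigma_2\lesssim\sigma^{1-p+p/q}n^{-1/q}(\log n)^{\mathbf 1\{q=1\}}$. So $\Sigma_2\lesssim\Omega$.
- If $q\ge p'$, the second entry gives $\Sigma_2\lesssim n^{-1/q}(\log n)^{\mathbf 1\{q=p'\}}$. This is $O(R)$ if $q<\nu$, and $O(\Omega)$ otherwise.

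Insert these bounds in (4) and (3), and take $\varepsilon$ small. This proves (a).

**Part (b).** Choose $f_0$ in the net. Then $g=\hat f_\sigma-f_0$ lies in a deterministic set of size at most $e^{Am_{J_*}}$. Run Step 2 on this set with $J=J_*+1$ and last link $d_J=g-g_{J_*}$, which satisfies $|d_J|\le6h_J$. The chain now ends at $g$, so the term $h_J$ disappears from (4).

Since $x_j\lesssim1$ and $p'\le\nu$, we have $\tau_jx_j\le x_j^{1/p'}\lesssim x_j^{1/\nu}$. As $q>\nu$, the terms $j\ge1$ of both sums total $O(h_{J_*}x_{J_*}^{1/\nu})=O(R)$. The rest of the proof is unchanged. ∎

## 5. Proof of Theorem 2(a)

The construction draws on estimation by tests [11], median-of-means tournaments [12], and the use of one robust mean per scale [13]. We add two features. A difference $g$ is cut into nearly disjoint level sets, and each test stops at the resolution of its own $g$. The second feature removes the need to know $p$.

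**Test functions.** For $g\in\mathcal G$, define
$$u_0=g_0,\qquad u_j=g_j\mathbf 1\{|g_j|\le7h_j\}\quad(j\ge1),\qquad U_J=\sum_{j=0}^Ju_j.$$
These functions have three properties.

- Where $u_j\ne0$, we have $|g-u_j|\le h_j<|u_j|/2$. There $u_j$ has the sign of $g$, and $\frac23|g|\le|u_j|\le2|g|$.
- For $j\ge1$, $u_j$ vanishes outside $B_j=\{h_j<|g|\le8h_j\}$. Each point lies in at most three of these sets.
- Where $|g|>3h_J$, either $|g|>3h_0$, or $3h_j<|g|\le6h_j$ for some $1\le j\le J$. The corresponding $u_0$ or $u_j$ is then nonzero.

Consequently,
$$gU_J\ge\tfrac23(g^2-9h_J^2),\qquad|U_J|\le8|g|.\tag{5}$$

**The estimator.** Let $\mathcal F\subset\mathcal H$ be a finite $1/n$-net, and write $\|g\|_{(n)}^2=P_ng^2$. Let $k_j=\min\{n,\lceil8Km_j\rceil\}$. For $g\in\mathcal F-\mathcal F$ with $\|g\|_{(n)}>0$, let $J(g)$ be the least $j\ge0$ with $6h_j\le\|g\|_{(n)}$. For $f\in\mathcal F$, define
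$$T(f,g)=\sum_{j=0}^{J(g)}M_{k_j}(Yu_j)-P_n(fU_{J(g)}).$$
Say that $g$ *rejects* $f$ if $|T(f,g)|\ge\|g\|_{(n)}^2/4$. Let $D(f)$ be the largest $\|g\|_{(n)}$ among the $g$ that reject $f$, with $D(f)=0$ if there are none. Let $\tilde f$ minimize $D$ over $\mathcal F$. This definition does not involve $p$, $r$ or $v$.

**Analysis.** Fix $f_0\in\mathcal F$ with $\|f_0-f^\star\|^2\lesssim\mathcal A+R$. If $g=\tilde f-f_0$ has positive empirical norm, (5) gives
$$T(f_0,g)-T(\tilde f,g)=P_n(gU_{J(g)})\ge\|g\|_{(n)}^2/2.$$
So $g$ rejects at least one of the two functions. Therefore
$$\|\tilde f-f_0\|_{(n)}\le\max\{D(\tilde f),D(f_0)\}=D(f_0).\tag{6}$$

If $8Kx_{J_*}>1$, then $R\gtrsim1$ by (1), and the theorem follows from (B). Otherwise $k_j=\lceil8Km_j\rceil$ for all $j\le J_*$.

Consider any $g\in\mathcal F-\mathcal F$ with $\|g\|_{(n)}\ge6h_{J_*}$. Then $J=J(g)\le J_*$, and
$$T(f_0,g)=\sum_{j=0}^J\big[M_{k_j}(Yu_j)-P(Yu_j)\big]+P\big[(f^\star-f_0)U_J\big]+(P-P_n)(f_0U_J).$$
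We bound the three terms in absolute value.

- By Lemma 1(b) and the bounded-overlap case of Lemma 3, the first is at most $\varepsilon\|g\|^2+C_\varepsilon R$.
- By (5), the second is at most $8\|f_0-f^\star\|\|g\|$.
- As $g$ and $J\le J_*$ vary, $U_J$ ranges over at most $(J_*+1)\prod_{j\le J_*}e^{Cm_j}\le e^{C'm_{J_*}}$ functions. By Lemma 1(a) and (5), the third term is $O(\sqrt{x_{J_*}}\|g\|+x_{J_*})$.

Using (1), and then Lemma 2 with $\mathcal E$ the whole space,
$$|T(f_0,g)|\le\frac{\|g\|^2}{64}+C(\mathcal A+R)\le\frac{\|g\|_{(n)}^2}8+C'(\mathcal A+R).$$
Hence such a $g$ can reject $f_0$ only if $\|g\|_{(n)}^2\lesssim\mathcal A+R$. Every other $g$ has $\|g\|_{(n)}^2<36h_{J_*}^2\lesssim R$. Thus $D(f_0)^2\lesssim\mathcal A+R$. Inequality (6) and Lemma 2 finish the proof. ∎

## 6. Proof of Theorem 2(b)

Let $\mathcal X=\{0\}\cup\{1/k:k\ge1\}$ and
$$\mathcal H=\{f:\ f(0)=0,\ |f(1/k)|\le k^{-1/q}\text{ for all }k\}.$$
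This is a compact convex subset of $C(\mathcal X)$. Rounding toward zero to multiples of $\eta$ gives a net of size at most
$$\prod_{k\le\eta^{-q}}\frac{3k^{-1/q}}\eta\le\exp\big((\log3+1/q)\eta^{-q}\big),$$
where we used $y^m/m!\le e^y$. So (E) holds.

**Two response laws.** For $0<\eta\le s$, there are laws $Q_\pm$ with means $\pm\eta$, $p$-th absolute moment $s^p$, and Hellinger affinity at least $1-(\eta/s)^\nu$.

- If $p\ge2$, take the laws on $\{-s,s\}$ with these means. Their affinity is $\sqrt{1-\eta^2/s^2}$.
- If $p<2$, follow the construction in [14]. With $\kappa=(\eta/s)^{p'}$, put mass $\kappa$ at $\pm\eta/\kappa$ and the rest at $0$. The affinity is $1-\kappa$.

For $k\le N$, give the point $1/k$ mass $a_k$ and response law $Q_{\omega_k}$, where $\omega_k\in\{+,-\}$. The parameters of this law are $(\eta_k,s_k)$, with $\eta_k\le\min\{s_k,k^{-1/q}\}$. Put the remaining mass at $(X,Y)=(0,0)$.

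Then $f^\star\in\mathcal H$. Condition (M) holds with $v=1$ if all $s_k=1$, or if $r<\infty$ and $\sum_k a_ks_k^r\le1$. Two sample laws that differ only in $\omega_k$ have affinity
$$\rho_k\ge\big(1-a_k(\eta_k/s_k)^\nu\big)^n,$$
and total variation distance at most $\sqrt{1-\rho_k^2}$. If the sign of $\hat f(1/k)$ differs from $\omega_k$, that point contributes at least $a_k\eta_k^2$ to the error.

It suffices to obtain each term of $R$ separately.

**The confidence term.** Take $N=1$ and $y=t/(8n)$. Use either
$$(a_1,\eta_1,s_1)=(1,\,y^{1/\nu},\,1)\qquad\text{or}\qquad(a_1,\eta_1,s_1)=(y^\alpha,\,1,\,y^{-\alpha/r}).$$
Both satisfy (M) and have $a_1(\eta_1/s_1)^\nu=y$, so $\rho_1\ge e^{-t/4}$. Under one of the two signs, the estimated sign is wrong with probability at least $\rho_1^2/4\ge e^{-t/2}/4>e^{-t}$. The resulting errors are at least $y^{2/\nu}$ and $y^\alpha$, respectively.

**The other terms.** We use Assouad's argument. Suppose $a_k(\eta_k/s_k)^\nu\le1/(8n)$ for all $k$. Then $\rho_k\ge7/8$, so the total variation distances are below $1/2$. Under uniformly random signs, each sign is therefore estimated wrongly with probability at least $1/4$.

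Let $\Sigma=\sum_k a_k\eta_k^2$. The total weight of the wrong signs lies in $[0,\Sigma]$ and has mean at least $\Sigma/4$. So, for some $\omega$, the error is at least $\Sigma/8$ with probability at least $1/8>e^{-t}$.

First take
$$N=\lceil n^{q/(q+\nu)}\rceil,\qquad a_k=1/N,\qquad s_k=1,\qquad\eta_k=N^{-1/q}/3.$$
The constraints hold, and $\Sigma\asymp n^{-2/(q+\nu)}$.

Finally, suppose $q=\beta$. This forces $r<\infty$ and $2/\alpha=q+\nu$. Take $N=\lfloor n^{\alpha q/4}\rfloor$ and $L=\sum_{k\le N}1/k\asymp\log n$. Set
$$y_k=k^{2/q}(L/n)^\alpha,\qquad a_k=\frac{y_k}{kL},\qquad s_k=y_k^{-1/r},\qquad\eta_k=\frac{k^{-1/q}}3.$$
For large $n$, all $y_k\le1$. Hence $s_k\ge1$, $\sum_k a_k\le1$ and $\sum_k a_ks_k^r=1$. Moreover,
$$a_k(\eta_k/s_k)^\nu=\frac{3^{-\nu}y_k^{1/\alpha}}{k^{1+\nu/q}L}=\frac{3^{-\nu}}n\le\frac1{8n},\qquad\Sigma=\frac19\Big(\frac Ln\Big)^\alpha.$$
This gives the logarithmic term. ∎

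## 7. Proof of Theorem 3

Since $\gamma\ge p-1$, we have $\zeta\ge\gamma+1\ge p$. For $\sigma_*=n^{1/\zeta}$, the definition of $\zeta$ gives
$$\frac{\sigma_*}n\le\sigma_*^{-\gamma}=\sigma_*^{1-p+p/\bar q}\,n^{-1/\bar q}=n^{-\gamma/\zeta}.\tag{7}$$
Part (a) follows from (7) and Theorem 1(a).

For (b), we build one law under which small $\sigma$ causes bias and large $\sigma$ causes the fitting of outliers. Outlier fitting also drives the lower bounds in [2, 6], and [6] combines it with bias for networks.

**The class.** Let $\mathcal X=\{0,2,3\}\cup\{1/k:k\ge1\}$. Let $\mathcal H$ consist of the functions with $f(0)=0$ and $|f(3)|\le1$ that are of one of two types:

- Type I: $f(2)=0$, and $f(1/k)=0$ for all $k$.
- Type II: $f(2)=1$, and $\sum_k|f(1/k)|^q\log(ek)\le1$.

This class is closed in $C(\mathcal X)$ and bounded by $1$. Round the values $f(1/k)$ toward zero to multiples $\eta z_k$ of $\eta$. The integer vector $z$ satisfies $\sum_k|z_k|^q\log(ek)\le\eta^{-q}$. The number of such vectors is at most
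$$e^{2\eta^{-q}}\prod_{k\ge1}\sum_{i\in\mathbb Z}(ek)^{-2|i|^q}\le e^{2\eta^{-q}}\prod_{k\ge1}(1+C_qk^{-2}).$$
The values at $2$ and $3$ contribute a further factor of at most $6/\eta$. So (E) holds and $\mathcal H$ is compact.

**The law.** Note that $\gamma/\zeta<1/q$ exactly when $q<p'$. Let $\tau=400^{-1/p}\sigma_*$ if $q<p'$, and $\tau=1$ otherwise. For large $n$, we have $\tau\ge1$ and $n\tau^{-p}\ge400$. Also $n\tau^{-\gamma}\to\infty$.

Let $m=1$ if $q\le1$, and $m=\lfloor n\tau^{-p}/4\rfloor$ otherwise. Put
$$h=\big(m\log(en^3)\big)^{-1/q}\le1,\qquad B=100\tau.$$
The law has four parts.

- Mass $1/2$ is spread uniformly on $\{1/k:k\le n^3\}$. There $Y=\tau$ and $Y=-\tau$ each have probability $\tau^{-p}/2$, and otherwise $Y=0$.
- The point $2$ has mass $a_2=mh\tau/(20n)\le1/80$, and there $Y=0$.
- The point $3$ has mass $a_3$. There $Y=B$ with probability $\kappa$, and otherwise $Y=0$. If $r\ge2p$, take $(a_3,\kappa)=(1/4,\,B^{-p})$. If $r<2p$, take $(a_3,\kappa)=(B^{-\gamma}/4,\,1/B)$.
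- The remaining mass is at $(X,Y)=(0,0)$.

If $r\ge2p$, all conditional $p$-th moments are at most $1$. If $r<2p$, the $r$-th power of the norm in (M) is $1/2+1/4$. So (M) holds with $v=1$.

The regression function is $f^\star=\mu\mathbf 1_{\{3\}}\in\mathcal H$, where $\mu=B\kappa\le1$. In both cases $a_3\mu^2=B^{-\gamma}/4$.

**The event.** Let $N_0$, $N_1$ and $N_2$ count the observations equal to $(3,0)$, $(3,B)$ and $(2,0)$, respectively. Consider the following events.

1. No point $1/k$ is sampled twice.
2. At least $m$ observations at points $1/k$ have $|Y|=\tau$.
3. $N_2<mh\tau$.
4. $N_1\le20na_3\kappa$.
5. $N_0\ge na_3/2$.

By a union bound, event 1 fails with probability at most $1/n$. By Chebyshev's inequality, events 2 and 5 fail with probabilities at most $0.02$ and $o(1)$. By Markov's inequality, events 3 and 4 each fail with probability at most $0.05$. For large $n$, all five hold with probability at least $3/4$. Assume they do.

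**Case $\sigma\le\tau$.** The value $u=f(3)$ is optimized separately from the other values. We have $N_1/N_0\le40\kappa<1$. The derivative of the total loss in $u$ is
$$2N_0\psi_\sigma(u)-2N_1\psi_\sigma(B-u),$$
which is positive for $u>\sigma N_1/N_0$. Hence $\hat f_\sigma(3)\le40\kappa\tau=0.4\mu$, and
$$\|\hat f_\sigma-f^\star\|^2\ge0.36\,a_3\mu^2\gtrsim\tau^{-\gamma}.$$

**Case $\sigma\ge\tau$.** Take any type I function. Change its value at $2$ to $1$, and change its value to $h\,\mathrm{sign}(Y_i)$ at $m$ of the observations in event 2. By the choice of $h$, the result is a type II function. By events 1 and 3, the total loss changes by
$$N_2-m\big(\tau^2-(\tau-h)^2\big)\le N_2-mh\tau<0.$$
So every minimizer has type II, and
$$\|\hat f_\sigma-f^\star\|^2\ge a_2\asymp\tau^{1-p+p/\bar q}\,n^{-1/\bar q}(\log n)^{-1/q}.$$

If $q<p'$, then (7) shows that both cases give error at least $c\,n^{-\gamma/\zeta}(\log n)^{-1/q}$. If $q\ge p'$, then $\tau=1$, and both give at least $c\,(n\log n)^{-1/q}$. ∎
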